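\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,url}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\emphdef}[1]{\textbf{\emph{#1}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Testing Graph Isotopy in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Two embeddings of a graph on a surface are isotopic if one can be moved
  to the other without ever creating a crossing. Colin de Verdi\`ere and de
  Mesmay decide this in linear time on orientable surfaces, and in
  $O(n^{3/2}\log n)$ time for polygonal embeddings in the punctured plane.
  They ask whether non-orientable surfaces can be handled, and whether the
  second bound can be lowered.

  We answer both questions with optimal deterministic algorithms. On every
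  compact surface, orientable or not, isotopy can be tested in linear time.
  In the plane minus $p$ points, two embeddings of total complexity~$k$ can
  be tested in $O((k+p)\log k)$ time, and we prove a matching lower bound
  for algebraic computation trees. Both algorithms extend to isotopies that
  keep prescribed vertices fixed.

  The common ingredient is a family of cycles of linear total length that
  determines the isotopy class on any surface. We derive it from
  Whitehead's theorem on automorphisms of free groups.
\end{abstract}

\section{Introduction}

A drawing of a graph on a surface carries information that its combinatorial
map does not record, namely, the way its edges wind around the handles and
holes. Two crossing-free drawings agree in this respect when they are
\emph{isotopic}, that is, connected by a continuous family of crossing-free
drawings. Testing this relation is the analogue, for graphs, of the classical
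homotopy problem for curves.

The question is already interesting in the plane with point obstacles. For
example, a simplified road map should be obtainable from the original one
without sweeping a road over a landmark~\cite{clms,cdm}. Each of the two maps
is planar, but they may cross each other quadratically many times, and each
may cross a triangulation of the landmarks quadratically many times. We show
that the problem is nevertheless no harder than sorting, and that on
combinatorial surfaces orientability has no effect on its complexity.

\subsection{Related Work}

Homotopy of two cycles on an orientable combinatorial surface can be tested in
linear time, by results of Lazarus and Rivaud~\cite{lr} and of Erickson and
Whittlesey~\cite{ew}. In the punctured plane, Cabello, Liu, Mantler, and
Snoeyink~\cite{clms} test homotopy of two \emph{simple paths} in
$O(n\log n)$ time and show that this is tight. For arbitrary paths, they obtain
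$O(n^{3/2}\log n)$ and relate the problem to Hopcroft's problem;
Bespamyatnikh~\cite{besp} lowers the bound to $O(n^{4/3}\,\mathrm{polylog}\,n)$.
Related techniques shorten disjoint paths~\cite{ekl} and test contractibility
of polygons with few self-crossings~\cite{erickson}.

For graphs on an orientable surface, Ladegaillerie~\cite{lad} proved that two
embeddings are isotopic exactly when they are homotopic and related by an
orientation-preserving homeomorphism. Colin de Verdi\`ere and de
Mesmay~\cite{cdm} made this effective, by showing that it suffices to test a
family of cycles of linear total length for homotopy. They deduced a
linear-time algorithm on orientable surfaces and an $O(n^{3/2}\log n)$-time
algorithm in the punctured plane. Their first two open problems are to treat
non-orientable surfaces and to improve the latter running time. We know of no
subsequent progress on either.

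\subsection{Our Results}

We use the two input models of~\cite{cdm}. In both, we are given embeddings
$f_1$ and~$f_2$ of the same graph~$G$, which need not be connected. Vertices
may move and edges may bend during an isotopy. In the first model, each
embedding is described by its arrangement with a reference graph~$H$.

\begin{theorem}\label{T:surf}
  Let $H$ be a graph cellularly embedded on a compact connected
  surface~$S$, orientable or not, possibly with boundary. Let $f_1$
  and~$f_2$ be embeddings of~$G$ on~$S$, each in general position with
  respect to~$H$. From the combinatorial maps of their arrangements
  with~$H$, of complexities $k_1$ and~$k_2$, one can decide in
  $O(k_1+k_2)$ time whether $f_1$ and~$f_2$ are isotopic.
\end{theorem}

The hidden constant is independent of~$S$. In the second model, edges are
polygonal paths given by real coordinates, and we work on a real RAM.

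\begin{theorem}\label{T:plane}
  Let $P$ be a set of $p$ points in the plane. Let $f_1$ and~$f_2$ be
  piecewise-linear embeddings of~$G$ in $\R^2\setminus P$, with at most
  $k\ge2$ vertices and segments in total. One can decide deterministically
  in $O((k+p)\log k)$ time whether $f_1$ and~$f_2$ are isotopic in
  $\R^2\setminus P$.

  Conversely, for all $p\ge0$ and $k\ge36$, every algebraic computation tree
  for this problem has depth $\Omega((k+p)\log k)$, even if it is only
  required to be correct on valid inputs.
\end{theorem}

Thus the complexity is $\Theta(n\log n)$ in terms of the input size~$n$, and it
is determined for every ratio between $k$ and~$p$.

\subsection{Overview of the Techniques}

We keep the general plan of~\cite{cdm}: find a homeomorphism~$h$ that carries
$f_1$ to~$f_2$, and then check that it preserves the homotopy classes of a few
cycles. Our choice of cycles and our proof are different, and we do not rely
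on the characterization of~\cite{cdm} or~\cite{lad}.

After the preliminaries (Section~\ref{S:prelim}), we construct in any connected
graph a short family of cycles that is preserved only by the inner
automorphisms of the fundamental group (Section~\ref{S:test}). The construction
uses the notion of strict minimality of Kapovich, Schupp, and
Shpilrain~\cite{kss}, and involves no surface. In Section~\ref{S:char}, we
deduce a criterion for isotopy on all surfaces. On a non-orientable surface,
the homotopy tests take place in the orientation cover, a classical device in
the study of mapping classes~\cite{bc}. This suffices except on the Klein
bottle, where an additional homological test is needed.

In the plane, our test cycles are not simple and have no basepoint, so the
algorithm for simple paths does not apply. Following~\cite{clms}, we order the
segments of each embedding vertically and reduce each cycle to monotone pieces.
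The new step, in Section~\ref{S:words}, stores the crossing sequences of these
pieces in shared binary trees, so that they can be spliced and given canonical
integer names. Section~\ref{S:algo} proves the two theorems, and
Section~\ref{S:fixed} treats fixed vertices.

\section{Preliminaries}\label{S:prelim}

\subsection{Background}

\paragraph{Surfaces and cycles.}
Throughout, $S$ is a compact connected surface. Graphs are embedded piecewise
linearly in its interior. A \emphdef{cycle} is a directed closed curve; a cycle
in a graph may repeat vertices and edges. Homotopy of cycles is free homotopy,
and is denoted by~$\simeq$. An \emphdef{ambient isotopy} is a homeomorphism
of~$S$ isotopic to the identity. We use the following classical facts.

\begin{itemize}
\item[(F1)] Let $K\subseteq Z$ be compact polyhedra in the interior of~$S$. If
  an embedding of~$Z$ is isotopic to the inclusion relative to~$K$, then it
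  extends to a homeomorphism of~$S$ isotopic to the identity relative
  to~$K$~\cite[Corollary~1.1]{yag}. In particular, $f_1$ and~$f_2$ are
  isotopic if and only if $f_2=gf_1$ for an ambient isotopy~$g$.
\item[(F2)] A contractible simple cycle bounds a disk. Two disjoint, homotopic,
  two-sided, non-contractible simple cycles bound an
  annulus~\cite[Theorem~1.7 and Lemma~2.4]{eps}.
\item[(F3)] Let $c_1,\dots,c_m$ be disjoint, two-sided, non-contractible simple
  cycles, no two of which are homotopic, even after reversal. A
  homeomorphism~$h$ with $hc_i\simeq c_i$ for all~$i$ is isotopic to one that
  fixes every~$c_i$ pointwise. See~\cite[Theorem~2.1]{eps} for one cycle
  and~\cite[Section~4]{bold} for the induction.
\item[(F4)] Let $h$ be a homeomorphism of a surface with non-empty boundary
  that fixes the boundary pointwise. If $h$ induces an inner automorphism of
  the fundamental group, then it is isotopic to the identity, the boundary
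  being allowed to rotate. Relative to the boundary, $h$ is always isotopic
  to the identity on a M\"obius band, and to a power of the Dehn twist on an
  annulus. Moreover, all orientation-preserving homeomorphisms of the sphere,
  and all homeomorphisms of the projective plane, are ambient isotopies.
  See~\cite{eps}.
\item[(F5)] Two embeddings of finitely many disjoint disks in the interior of
  a connected surface~$R$ differ by an ambient isotopy fixed on~$\partial R$,
  provided that $R$ is non-orientable or that they induce the same orientation
  on each disk~\cite[Chapter~8]{hirsch}.
\end{itemize}

\paragraph{The orientation cover.}
If $S$ is non-orientable, let $\hat S$ be the set of pairs formed by a point
of~$S$ and a local orientation at that point. This is a connected orientable
double cover of~$S$, with deck involution~$\tau$. A homeomorphism~$h$ of~$S$
acts on such pairs, which defines a lift~$\hat h$ commuting with~$\tau$.
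Isotopic homeomorphisms have isotopic lifts. A cycle, simple or not, is
\emphdef{two-sided} if it lifts to a cycle in~$\hat S$, and \emphdef{one-sided}
otherwise. The square of any cycle is two-sided. If $S$ is orientable, we set
$\hat S=S$ and $\hat h=h$.

\begin{lemma}\label{L:lifts}
  Let $c$ be a two-sided, non-contractible simple cycle on a non-orientable
  surface~$S$. If its two lifts are homotopic in~$\hat S$, then $c$ bounds a
  M\"obius band.
\end{lemma}
\begin{proof}
  By (F2), the lifts bound an annulus~$A$. The annulus $\tau A$ has the same
  boundary. If $\tau A=A$, then $A/\tau$ has Euler characteristic zero and
  boundary~$c$, so it is a M\"obius band. Otherwise $\hat S=A\cup\tau A$ is a
  torus, and $S$ is obtained from~$A$ by identifying the two lifts. Being
  homotopic on a torus, they run in the same direction around~$A$. Hence $S$
  is a torus, a contradiction.
\end{proof}

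\subsection{Combinatorial Maps}

Let $X$ be an embedded graph without isolated vertices. Its \emphdef{faces} are
the components of $S\setminus X$. Its \emphdef{facial cycles} are obtained by
retracting the boundary components of a regular neighborhood onto~$X$. A
\emphdef{flag} is a half-edge together with one of its two sides; it determines
a local orientation at its vertex.

As in~\cite{cdm}, the \emphdef{combinatorial map} of~$X$ stores the flags,
the three involutions that lead to the adjacent flags, and, for each face, its
facial cycles and its topological type. For each orientable face, we also store
the directions induced on its facial cycles by one orientation of that face. An
isolated vertex is recorded by the face containing it.

A graph is \emphdef{branched} if it is non-empty and each of its components has
a vertex of degree at least three.

\begin{lemma}\label{L:homeo}
  Let $f_1$ and~$f_2$ be embeddings of a branched graph. All
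  homeomorphisms~$h$ with $hf_1=f_2$ induce the same bijection on the flags,
  and hence on the faces. From the two combinatorial maps, one can decide in
  linear time whether such an~$h$ exists, and compute these bijections.
\end{lemma}
\begin{proof}
  At a vertex of degree at least three, a flag is determined by its half-edge
  and by the next half-edge on its side. This determines the image of one flag
  in each component, and the involutions determine the rest. A traversal
  checks that the result is a bijection that respects the involutions and the
  half-edges. If so, it defines a homeomorphism between regular neighborhoods.
  By the classification of surfaces, this homeomorphism extends to~$S$ if and
  only if the matching of facial cycles induces a bijection of faces,
  corresponding faces have the same type, and, for each orientable face, the
  stored directions are all preserved or all reversed. These conditions can be
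  checked in linear time.
\end{proof}

When $S$ is oriented, the image of any one flag tells whether $h$ preserves the
orientation.

\section{Test Cycles in a Graph}\label{S:test}

The goal of this section is the following statement. Testing all fundamental
cycles of a spanning tree would not do: their total length can be quadratic,
and an automorphism can preserve all their conjugacy classes without being
inner.

\begin{proposition}\label{P:test}
  Given a connected graph~$C$, one can compute in linear time a family of
  cycles in~$C$, using each edge at most eight times in total, such that every
  automorphism of~$\pi_1(C)$ that preserves the conjugacy class of each of
  these cycles is inner.
\end{proposition}

We recall Whitehead's theorem. Consider a free group of rank $r\ge2$, whose
generators and their inverses are called \emph{letters}. Let $U$ be a tuple of
cyclically reduced cyclic words, of total length~$|U|$. Its
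\emphdef{Whitehead graph} has the $2r$ letters as vertices, and one edge
$\{z^{-1},z'\}$ for each occurrence of two cyclically consecutive letters $zz'$.

There are two kinds of \emph{Whitehead automorphisms}. Those of the first kind,
the \emph{relabelings}, permute the letters. One of the second kind is specified
by a letter~$a$ and a set~$A$ of letters that contains $a$ but not~$a^{-1}$; it
is inner when $|A|=1$ or $|A|=2r-1$. We need the two following
facts~\cite[Propositions I.4.16 and I.4.20]{ls}.
\begin{itemize}
\item[(W1)] The automorphism specified by $(A,a)$ changes $|U|$ by the number
  of edges of the Whitehead graph that leave~$A$, minus the degree of~$a$.
\item[(W2)] If no Whitehead automorphism decreases~$|U|$, then every
  automorphism that fixes each cyclic word of~$U$ is a product of Whitehead
  automorphisms in which all intermediate images of~$U$ have length~$|U|$.
\end{itemize}

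\begin{proof}[Proof of Proposition~\ref{P:test}]
  Let $T$ be a spanning tree of~$C$. The $r$ edges outside~$T$ form a basis
  of~$\pi_1(C)$, and the letters are these edges with a direction. If $r\le1$,
  we take the fundamental cycle, if there is one. So assume that $r\ge2$.

  List the letters as $y_0,\dots,y_{2r-1}$, in the order in which a
  depth-first search of~$T$ first visits their origins. Indices are taken
  modulo~$2r$. For $d\in\{1,2\}$, consider the permutation of the letters that
  sends $y_i^{-1}$ to~$y_{i+d}$, and let $U_d$ be the tuple of cyclic words
  given by its orbits. These words are cyclically reduced, because
  $y_{i+d}\ne y_i$. The Whitehead graph of~$U_d$ has exactly one edge
  $\{y_i,y_{i+d}\}$ for each index~$i$.

  We realize these words as cycles in~$C$ by inserting the path of~$T$ from
  the origin of~$y_i$ to the origin of~$y_{i+d}$ between $y_i^{-1}$
  and~$y_{i+d}$. An edge of~$T$ separates a cyclic interval of letters from
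  its complement, so it lies on at most $2d$ of these paths. An edge
  outside~$T$ is used twice by~$U_d$. Our family consists of $U_1$, $U_2$, and
  the fundamental cycles of $y_0$ and~$y_1$. It uses each edge at most
  $2+4+2=8$ times. Each tree path is found in time proportional to its length
  by climbing from both ends, so the construction takes linear time.

  Let $U$ be the concatenation of the tuples $U_1$, $U_1$, and~$U_2$. Its
  Whitehead graph is $6$-regular. We claim that at least eight edges leave any
  set~$A$ with $2\le|A|\le2r-2$. If $A$ is a cyclic interval, two edges come
  from each copy of~$U_1$ and four from~$U_2$. Otherwise, at least four come
  from each copy of~$U_1$. By (W1), every non-inner Whitehead automorphism of
  the second kind strictly increases~$|U|$. The same holds for every
  relabeling of~$U$.

  Let $\varphi$ preserve the conjugacy classes in our family, and factor it as
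  in (W2). By induction, each factor is a relabeling or is inner. So $\varphi$
  agrees with a relabeling~$\theta$ up to an inner automorphism. Since
  $\theta$ fixes the words of~$U_1$, it is a symmetry of their Whitehead
  graph, which is the $2r$-gon $y_0y_1\cdots y_{2r-1}$. It also fixes the
  adjacent vertices $y_0$ and~$y_1$. Thus $\theta$ is the identity.
\end{proof}

\section{Isotopies of Graph Embeddings}\label{S:char}

For $Z\subseteq S$, let $[Z]$ denote the image of $H_1(Z;\Z_2)$ in
$H_1(S;\Z_2)$. Here is our criterion.

\begin{theorem}\label{T:char}
  Let $X$ be a graph without isolated vertices embedded on~$S$. From its
  combinatorial map and the list of its contractible facial cycles, one can
  compute in linear time a family~$\Lambda$ of two-sided cycles in~$X$, using
  each edge at most $19$ times in total, with the following property. Let $h$
  be a homeomorphism of~$S$, orientation-preserving if $S$ is orientable, such
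  that:
  \begin{itemize}
  \item[(a)] for each $\lambda\in\Lambda$, a lift~$\hat\lambda$ of~$\lambda$
    is homotopic to $\hat h\hat\lambda$ in~$\hat S$; and
  \item[(b)] if $S$ is the Klein bottle, then $h_*$ is the identity on~$[X]$,
    and $h_*[F]=[F]$ for every face~$F$ of~$X$.
  \end{itemize}
  Then $h|_X$ is isotopic to the inclusion of~$X$.
\end{theorem}

Every ambient isotopy satisfies (a) and~(b). The choice of the lift in~(a) does
not matter, because $\hat h$ commutes with~$\tau$. The hypotheses and the
conclusion depend only on the isotopy class of~$h$, so we may modify $h$ by
isotopies during the proof.

Condition~(b) cannot be omitted. View the Klein bottle as the quotient
of~$\R^2$ by $(x,y)\mapsto(x,y+1)$ and $(x,y)\mapsto(x+1,-y)$, and let
$h(x,y)=(x,y+\frac12)$. Then $\hat h$ is a translation of the torus, so (a)
holds for every~$\Lambda$. Let $X$ be the cycle $y=\frac14$ with a pendant
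edge. This cycle separates two M\"obius bands with non-homologous cores, and
$h$ moves the pendant edge from one band to the other. So $h|_X$ is not
isotopic to the inclusion, although it is homotopic to it.

If $S$ is the sphere or the projective plane, then $\Lambda=\emptyset$ works
by~(F4). We exclude these two surfaces in the rest of this section.

\subsection{Preprocessing Step}\label{S:preproc}

Let $N$ be a regular neighborhood of~$X$, and consider the disks bounded by the
contractible components of~$\partial N$. Since $S$ is not a sphere, any two of
them are nested or disjoint. A component~$C$ of~$X$ is \emphdef{essential} if
it lies in none of these disks. In that case, let $\Sigma_C$ be the component
of~$N$ around~$C$, with each contractible boundary component capped by its
disk. The surfaces~$\Sigma_C$ are pairwise disjoint. Each maximal disk is either
one of these caps or disjoint from all the~$\Sigma_C$. Let $D$ be the union of
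the maximal disks of the latter kind. Then $X$ is contained in the disjoint
union of~$D$ and the surfaces~$\Sigma_C$.

To recognize the essential components, attach an abstract disk to every facial
cycle of~$C$, and \emph{mark} that disk if the cycle is not contractible in~$S$.
This gives a cellular embedding of~$C$ on a closed surface. The component~$C$
is inessential if and only if no disk is marked and this surface is a sphere.
Indeed, a graph inside a disk has these two properties. Conversely, if $C$ is
essential and no disk is marked, the closed surface is $\Sigma_C=S$.

We now choose a subgraph~$X'$ of~$X$ and a regular neighborhood~$\Sigma$
of~$X'$. There are two cases.

\paragraph{General case: every essential component has a marked disk.}
For each essential component~$C$, take a spanning forest of its dual graph in
which every tree contains exactly one marked disk. Delete from~$C$ the edges
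dual to this forest. The unmarked disks collapse through the deleted edges, so
$\Sigma_C$ is a regular neighborhood of the remaining graph. Let $X'$ be the
union of these graphs, and let $\Sigma$ be the union of the~$\Sigma_C$. They
may be empty.

\paragraph{Closed case: some essential component~$C$ has no marked disk.}
Then $\Sigma_C=S$. Deleting from~$C$ the edges dual to a spanning tree of its
dual graph leaves a \emph{cut graph}, whose only face is a disk. As
in~\cite{cdm}, we obtain~$X'$ by deleting one more edge~$e$.

If $S$ is non-orientable, we choose an edge~$e$ that the facial cycle traverses
twice in the same direction. The complement of~$\Sigma$ is then a M\"obius
band. If $S$ is orientable, we choose~$e$ on a simple cycle~$\gamma$ of the cut
graph. The complement of~$\Sigma$ is then an annulus whose core~$b$
crosses~$\gamma$ exactly once.

\paragraph{The family~$\Lambda$.}
In both cases, no component of~$\partial\Sigma$ is contractible. (In the closed
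case, this holds because $S$ is not the projective plane, or because $b$ is
non-separating.) Consequently, the fundamental group of each component
of~$\Sigma$ injects into that of~$S$. We put in~$\Lambda$:
\begin{itemize}
\item the facial cycles of~$X'$;
\item the squares of the cycles given by Proposition~\ref{P:test} for each
  component of~$X'$;
\item the cycle~$\gamma$, in the closed orientable case.
\end{itemize}
These cycles are two-sided, use each edge at most $2+16+1$ times, and are
computed in linear time.

\subsection{Fixing the Boundary}

\begin{lemma}\label{L:boundary}
  After an isotopy, $h$ is the identity on a neighborhood of~$\partial\Sigma$.
\end{lemma}
\begin{proof}
  Group the components of~$\partial\Sigma$ by homotopy class up to reversal.
  By (F2), the members of a group are parallel, so they lie in the interior of
  one annulus. These annuli can be chosen pairwise disjoint, since every
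  non-contractible simple cycle in an annulus is parallel to its core.

  Let $c$ be the core of one of these annuli. Up to reversal, it is homotopic
  to a facial cycle of~$X'$. By~(a), we have $\hat h\hat c\simeq\hat c$, and
  thus $hc\simeq c$. By (F3), we may assume that $h$ fixes all the cores
  pointwise. If $h$ also preserves the two sides of each core, a further
  isotopy makes it the identity on the annuli, and we are done.

  So suppose that $h$ exchanges the sides of~$c$. Then $h$ reverses the local
  orientation along~$c$. Hence $S$ is non-orientable and
  $\hat h\hat c=\tau\hat c$, so the two lifts of~$c$ are homotopic. By
  Lemma~\ref{L:lifts}, $c$ bounds a M\"obius band, which $h$ maps to the other
  side of~$c$. Therefore $S$ is the Klein bottle.

  The cores of these two bands form a basis $m_1,m_2$ of $H_1(S;\Z_2)$, and
  $h_*$ exchanges $m_1$ and~$m_2$. Every one-sided cycle has class $m_1$
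  or~$m_2$. By~(b), $X$ contains no one-sided cycle. In particular, we are in
  the general case, and $\Sigma$ is orientable.

  Cut $S$ along~$\partial\Sigma$. No piece is a disk, and the Euler
  characteristics of the pieces sum to zero. So each piece is an annulus or a
  M\"obius band. They are not all annuli, because $c$ separates~$S$. Let $M$ be
  a piece that is a M\"obius band; it is not a component of~$\Sigma$. Removing
  from~$M$ the interiors of the disks of~$D$ leaves a deformation retract of a
  face~$F$ of~$X$. Thus $[F]$ is $\{0,m_1\}$ or $\{0,m_2\}$, which
  contradicts~(b).
\end{proof}

\subsection{Fixing the Subsurface}

\begin{lemma}\label{L:subsurface}
  After an isotopy, $h$ is the identity on~$\Sigma$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{L:boundary}, we may assume that $h$ maps each
  component~$\Sigma_0$ of~$\Sigma$ to itself and fixes its boundary pointwise.
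  Let $\lambda$ be one of the cycles given by Proposition~\ref{P:test} for the
  component of~$X'$ in~$\Sigma_0$, and let $\mu=\lambda^2$. By~(a), $\mu$ and
  $h\mu$ are homotopic in~$S$. We claim that they are homotopic in~$\Sigma_0$.

  Take a homotopy $S^1\times[0,1]\to S$ from $\mu$ to~$h\mu$ that is transverse
  to~$\partial\Sigma_0$. Cut its domain along the preimage
  of~$\partial\Sigma_0$. The piece~$W$ containing $S^1\times\{0\}$ is mapped
  into~$\Sigma_0$. If a boundary circle of~$W$ bounds a disk in the domain,
  its image is contractible in~$S$, hence in~$\Sigma_0$, so we can fill it
  within~$\Sigma_0$. After these fillings, $W$ becomes an annulus. It provides
  a homotopy in~$\Sigma_0$ from~$\mu$ either to~$h\mu$ or to a cycle~$\nu$
  in~$\partial\Sigma_0$. In the latter case, $h\mu\simeq h\nu=\nu\simeq\mu$
  in~$\Sigma_0$. This proves the claim.

  The group $\pi_1(\Sigma_0)$ is free, so its square roots are unique. Hence
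  $\lambda$ and~$h\lambda$ are homotopic in~$\Sigma_0$ as well. By
  Proposition~\ref{P:test}, $h$ induces an inner automorphism
  of~$\pi_1(\Sigma_0)$. By (F4), $h|_{\Sigma_0}$ is isotopic to the identity
  of~$\Sigma_0$. This holds for every component, and (F1) extends these
  isotopies to~$S$.
\end{proof}

\subsection{End of Proof}

\begin{proof}[Proof of Theorem~\ref{T:char}]
  We assume that $h$ is the identity on~$\Sigma$. It then maps each
  component~$R$ of the closure of $S\setminus\Sigma$ to itself.

  In the general case, $h$ preserves the orientation of every orientable~$R$.
  Indeed, either it fixes a boundary component of~$R$ pointwise, or $R=S$. By
  (F5), an isotopy fixed on~$\Sigma$ makes $h$ the identity on~$D$. Since
  $X\subseteq\Sigma\cup D$, the theorem follows.

  In the closed case, there is a single component~$R$. If it is a M\"obius
  band, $h$ is an ambient isotopy by~(F4). If it is an annulus, $h$ is
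  isotopic to the $j$th power of the Dehn twist along~$b$, for some
  integer~$j$. In $H_1(S;\Z)$, we then have $h\gamma=\gamma\pm jb$. This group
  is torsion-free, the class of~$b$ is non-zero, and $h\gamma\simeq\gamma$
  by~(a). So $j=0$, and $h$ is again an ambient isotopy.
\end{proof}

\section{Homotopy Tests in the Punctured Plane}\label{S:words}

We now show how to perform the homotopy tests in the plane without writing
down the crossing sequences, which may have quadratic length.

\begin{proposition}\label{P:plane}
  Let $X_1$ and~$X_2$ be piecewise-linear graphs, each embedded in
  $\R^2\setminus P$, which may cross each other. Let $n\ge2$ be the total
  complexity of $X_1$, $X_2$, and~$P$. Consider a list of pairs, each formed
  by a cycle in~$X_1$ and a cycle in~$X_2$, with $m$ segments in total, counted
  with multiplicity. One can decide which pairs are homotopic in
  $\R^2\setminus P$ in $O((n+m)\log n)$ time.
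\end{proposition}

We may assume that $P\ne\emptyset$. After a symbolic shear, no segment is
vertical, and the vertical line through a puncture contains no other puncture
and no endpoint of a segment.

\subsection{Crossing Words}

Number the punctures $q_1,\dots,q_p$ from left to right. Their vertical lines
cut the plane into slabs $0,\dots,p$. Let $Y$ be the graph whose vertices are
the slabs, with two edges between $j-1$ and~$j$: one labeled~$0$, for passing
below~$q_j$, and one labeled~$1$, for passing above. We say that these two
edges have \emph{position}~$j$.

The space $\R^2\setminus P$ is homotopy equivalent to~$Y$, and each of our
cycles determines a closed walk in~$Y$. A \emph{spur} is an edge followed by its
reverse. Two cycles are homotopic if and only if their walks agree up to a
cyclic shift once all spurs have been removed cyclically.

\begin{lemma}\label{L:order}
  For $i=1,2$, there are words $w_{i,0},\dots,w_{i,p}$ in $\{0,1\}^p$, starting
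  with $0^p$ and changing in one position at each step, with the following
  property. For each segment~$s$ of~$X_i$, there is an index~$t(s)$ such that
  the walk of~$s$ uses the label $w_{i,t(s)}[j]$ at every position~$j$ that it
  crosses. The changes and the indices can be computed in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
  This is the vertical ordering used in~\cite{clms}. The open segments
  of~$X_i$ and the punctures are disjoint convex sets, so the relation ``has a
  point vertically below a point of'' is acyclic on them~\cite{gy}. A sweep
  finds the $O(n)$ pairs that are consecutive on some vertical line, and a
  topological sort of these pairs gives a compatible linear order. Let
  $w_{i,t}$ be the indicator word of the first $t$ punctures in this order,
  and let $t(s)$ be the number of punctures that precede~$s$.
\end{proof}

\subsection{Shared Trees}

We represent words of length $2^\ell$, where $\ell=\lceil\log_2p\rceil$, over
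the alphabet $\{0,1,\bot\}$. Positions beyond~$p$ are padding. All words are
stored in a single directed acyclic graph with levels $0,\dots,\ell$. A node of
level~$0$ spells one symbol. A node of level $d>0$ has two children of level
$d-1$ and spells the concatenation of their words. Nodes of level~$\ell$ are
called \emph{roots}. Initially we store the three constant words, using
$O(\ell+1)$ nodes. We need three operations.

\paragraph{Overwriting.}
Given roots $u$ and~$v$ and an interval~$I$ of positions, we can create in
$O(\log n)$ time a root whose word agrees with~$v$ on~$I$ and with~$u$
elsewhere. We descend from both roots simultaneously. On a dyadic interval
contained in~$I$, we reuse the node of~$v$. On one disjoint from~$I$, we reuse
the node of~$u$. At most two intervals per level are of neither type, and only
these need new nodes. This is the path-copying method~\cite{dsst}.

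\paragraph{Naming.}
In time linear in the number of nodes, we can give integer names to all nodes,
so that two nodes of the same level have equal names exactly when they spell
the same word. As in the method of Karp, Miller, and Rosenberg~\cite{kmr}, we
proceed level by level. We radix-sort the nodes of level~$d$ by the pair of
names of their children, and number the distinct pairs consecutively. The keys
are bounded by the number of nodes of level~$d-1$, so the time for this step is
linear in the sizes of the two levels.

\paragraph{Finding a mismatch.}
Once the nodes are named, we can find in $O(\log n)$ time the first, or the
last, position of an interval~$I$ at which two roots differ, if there is one.
We split~$I$ into $O(\log n)$ dyadic intervals, select the first (or last) one
on which the names differ, and descend within it by comparing the names of the
children.

\subsection{End of Proof}

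\begin{proof}[Proof of Proposition~\ref{P:plane}]
  We build a root for each word $w_{i,t}$ by overwriting one position at a
  time, and we name all the nodes. This takes $O(n\log n)$ time.

  A \emph{piece} is a non-empty monotone walk in~$Y$, represented by its two end
  slabs and by a root that gives its labels. By Lemma~\ref{L:order}, each
  segment yields one piece or none. So each cycle becomes a cyclic list of
  pieces, with at most~$m$ pieces overall.

  \emph{Reduction.} A spur can occur only at a junction between two consecutive
  pieces $\alpha$ and~$\beta$ of opposite directions. One mismatch query, over
  the positions crossed by both, finds the longest suffix of~$\alpha$ that is
  the reverse of a prefix of~$\beta$. We delete this suffix and this prefix by
  changing the end slabs. Afterwards, either the junction has no spur, or at
  least one of the two pieces is empty and is removed from the list.

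  We apply this step to every junction, including those created by removals.
  Shortening a piece without emptying it does not change the edge at its other
  end, so no other junction needs to be examined again. Each removal creates
  at most one junction. Hence, after $O(m)$ queries, all the walks are
  cyclically reduced.

  \emph{Comparison.} An empty walk is homotopic only to another empty walk. A
  non-empty closed walk changes direction, and we cut it at these changes into
  maximal monotone \emph{runs}. This decomposition depends only on the walk, not
  on its division into pieces. A run is determined by its direction and by the
  word that has its labels at the positions it crosses and $\bot$ elsewhere.
  We build a root for this word from the constant word~$\bot$, with one
  overwriting per piece of the run. This takes $O(m\log n)$ time in total.

  We then name all the nodes again, in $O((n+m)\log n)$ time, and replace each
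  run by the pair formed by its direction and the name of its root. Two
  cycles are homotopic if and only if their sequences of pairs are cyclic
  shifts of each other. String matching~\cite{kmp} decides this in time linear
  in the lengths of the sequences.
\end{proof}

\section{Algorithms}\label{S:algo}

\subsection{Reduction to Branched Graphs}\label{S:reduction}

A component of~$G$ with no vertex of degree at least three is a \emph{path}
(possibly a single vertex) or a \emph{circle}. For such components, the
bijection of flags in Lemma~\ref{L:homeo} is not unique. On a non-orientable
surface, this could leave exponentially many homeomorphisms to try. We show
that two attempts suffice.

If all components are paths, any two embeddings are isotopic: shrink the paths
to tiny segments and move them one by one. Otherwise, let $G^+$ be the branched
graph obtained by deleting the paths and attaching a pendant edge at one vertex
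of each circle. To derive an embedding~$f_i^+$ of~$G^+$ from~$f_i$, we choose
for each circle one of its two local sides at that vertex, and draw the pendant
edge as a very short arc on that side.

\begin{lemma}\label{L:sides}
  One can compute an embedding~$f_1^+$ and at most two candidates for~$f_2^+$
  such that $f_1$ and~$f_2$ are isotopic if and only if, for some candidate,
  \begin{itemize}
  \item[(i)] $f_1^+$ and~$f_2^+$ are isotopic, and
  \item[(ii)] the two drawings of each path component lie in corresponding
    faces of $f_1^+$ and~$f_2^+$.
  \end{itemize}
  Given the combinatorial maps, this takes linear time and at most one
  homotopy test in~$\hat S$ per circle, between lifts of its two drawings.
\end{lemma}
\begin{proof}
  Conditions (i) and~(ii) are sufficient, whatever sides are chosen. Indeed,
  after an ambient isotopy we have $f_1^+=f_2^+$. By Lemma~\ref{L:homeo}, the
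  two drawings of each path then lie in the same face, where they can be
  shrunk and moved onto each other.

  Conversely, assume that $f_2=gf_1$ for an ambient isotopy~$g$. Conditions (i)
  and~(ii) hold as soon as $g$ carries the sides chosen for~$f_1$ to those
  chosen for~$f_2$. We must make such a choice without knowing~$g$. Direct each
  circle. If $S$ is orientable, we always take the left side.

  If $S$ is non-orientable, fix a component~$C_0$ of~$G$ that is not a path. If
  $C_0$ is a circle, we choose either side for~$f_1$ and try both sides
  for~$f_2$. Every other circle~$C$ is of one of the following three types. If
  its type is not the same in the two drawings, then $g$ does not exist, and
  we output no candidate.

  \emph{The circle is one-sided.} We choose the sides arbitrarily. Sliding a thin
  M\"obius band around~$f_2(C)$ once along its core is an ambient isotopy
  supported near~$f_2(C)$. It returns each point of~$f_2(C)$ to its place and
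  exchanges the local sides. We compose $g$ with it if necessary.

  \emph{The circle is two-sided and separating.} In both drawings, we choose
  the side that contains~$C_0$.

  \emph{The circle is two-sided and non-separating.} We choose either side
  for~$f_1$. A direction and a side define a local orientation, hence a lift.
  The map~$\hat g$ carries our lift of~$f_1(C)$ to a homotopic lift
  of~$f_2(C)$. A non-separating cycle bounds neither a disk nor a M\"obius
  band, so by Lemma~\ref{L:lifts} the two lifts of~$f_2(C)$ are not homotopic.
  Thus one homotopy test identifies the correct side.

  It remains to compute the types. A circle is one-sided when it has a single
  facial cycle. Form the bipartite graph whose nodes are the components and
  the faces of the embedding, with one edge per facial cycle. A two-sided
  circle is separating exactly when its two edges are bridges. One depth-first
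  search from~$C_0$ finds all such circles, together with their sides that
  contain~$C_0$.
\end{proof}

For each candidate, we run the following test, in which $X=f_1^+(G^+)$.
\begin{enumerate}
\item Using Lemma~\ref{L:homeo}, check that there is a homeomorphism~$h$ with
  $hf_1^+=f_2^+$, orientation-preserving if $S$ is orientable. Check
  condition~(ii).
\item Determine which facial cycles of~$X$ are contractible, by testing their
  lifts, and compute the family~$\Lambda$ of Theorem~\ref{T:char}.
\item Check conditions (a) and~(b) of Theorem~\ref{T:char}.
\end{enumerate}

The homeomorphism~$h$ is never constructed. A flag at a vertex of~$\lambda$
selects a lift~$\hat\lambda$, and the corresponding flag of~$f_2^+$ selects the
lift $\hat h\hat\lambda$ of~$h\lambda$. Likewise, $h_*[F]=[h(F)]$. So the outcome
depends on~$h$ only through its bijection of flags.

If all the checks succeed, (i) holds by Theorem~\ref{T:char}. Conversely, if
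(i) and~(ii) hold, then by (F1) and Lemma~\ref{L:homeo} this bijection is
induced by an ambient isotopy, and all the checks succeed. The algorithm is
therefore correct. Its homotopy tests use each edge of~$G$ a bounded number of
times in total. The pendant edges can be erased from the tested cycles, so they
need only be added to the combinatorial maps.

\subsection{Surfaces: Proof of Theorem~\ref{T:surf}}

We first make each arrangement cellular, by adding auxiliary edges that connect
the boundary cycles of each of its faces. The combinatorial maps required above
are then obtained in linear time by traversals, which count cells and propagate
orientations within the faces of the embedded graph.

\emph{Homotopy tests.} We orient each face of~$H$ arbitrarily, and build in
linear time the lift~$\hat H$ of~$H$ to~$\hat S$. Following a cycle through the
arrangement while transporting a local orientation gives its lift as a closed
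walk in the dual graph of~$\hat H$. The walks to be tested have total length
$O(k_1+k_2)$. On an orientable surface, after a linear-time preprocessing,
homotopy of two closed walks can be decided in time linear in their
lengths~\cite{lr,ew}. If $\hat S$ has boundary, we first attach a handle to each
boundary component, as in~\cite{cdm}. All the tests thus take $O(k_1+k_2)$ time.

\emph{The Klein bottle.} Here $H_1(S;\Z_2)$ has dimension two. We compute in
linear time two cycles of~$H$ that form a basis of it, and label each edge
of~$H$ by the vector of~$\Z_2^2$ that records on which of them it lies. The class
of any cycle is determined by the sum of the labels of the edges it crosses.

Give each edge of~$G^+$ the sum of the labels crossed by its two drawings. Then
$h_*$ is the identity on~$[X]$ if and only if these vectors sum to zero along
each fundamental cycle of a spanning forest of~$G^+$. Prefix sums along the
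forest check this in linear time. For a face~$F$, the space~$[F]$ is spanned by
the classes of the fundamental cycles of the part of the dual arrangement that
lies in~$F$. The same method computes these spaces for all faces of both
embeddings. This decides~(b) in linear time, and proves
Theorem~\ref{T:surf}.\qed

\subsection{Punctured Plane: Proof of Theorem~\ref{T:plane}}

\emph{Discarding punctures.} We first ensure that $p=O(k^2)$. If $p>k^2$, we build
the arrangement of $f_1(G)\cup f_2(G)$, which has complexity $O(k^2)$, together
with a point location structure~\cite{kirk}. We locate all the punctures and
keep just one in each face that contains any. This takes
$O((k^2+p)\log k)=O(p\log k)$ time.

Let $P'$ be the set of remaining punctures. An isotopy that avoids~$P$ also
avoids~$P'$. For the converse, enclose the punctures of each face in a closed
disk within that face. There is a homeomorphism from $\R^2\setminus P'$ to the
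complement of these disks that is the identity on both drawings. It turns an
isotopy avoiding~$P'$ into one avoiding~$P$. So the answer is unchanged.

\emph{Upper bound.} Every isotopy or homotopy has compact image. We may therefore
take for~$S$ a large disk minus small open disks around the punctures. A sweep
of each drawing, together with the punctures, gives its combinatorial map in
$O((k+p)\log(k+p))$ time. We run the algorithm of Section~\ref{S:reduction}.
Since $S$ is orientable, it needs only homotopy tests in~$S$, on cycles with
$O(k)$ segments in total. Contractibility is the special case where one cycle
is constant. By Proposition~\ref{P:plane}, the total time is
$O((k+p)\log(k+p))$, which is $O((k+p)\log k)$ because $p=O(k^2)$.

\emph{Lower bound.} We consider trees that use the four arithmetic operations and
sign tests. Let $m=\lfloor k/18\rfloor\ge2$ and $s=p+m$. The graph~$G$ consists of
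$m$ circles of length four and $m$ isolated vertices. The $j$th circle is drawn
as the boundary of $[3j,3j+1]\times[0,1]$ by~$f_1$, and as the boundary of
$[3j,3j+2]\times[0,1]$ by~$f_2$. Given $x\in\R^s$, consider the $s$ points
$(x_i,\frac{i}{s+1})$. The first~$p$ are the punctures, and the others are the
isolated vertices in both drawings. The instance has $18m\le k$ vertices and
segments, and it is valid whenever no~$x_i$ is an integer.

Let $J$ be the union of the intervals $(3j+1,3j+2)$, for $1\le j\le m$. If every
$x_i$ lies in an interval $(3j,3j+1)$, then widening the rectangles is an
isotopy. These inputs form $m^s$ open boxes. If the instance is valid and some
$x_i$ lies in~$J$, then a puncture or an isolated vertex is outside a circle in
one drawing and inside it in the other, so there is no isotopy.

Take a tree of depth~$d$ that is correct on valid inputs. Each of its nodes
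handles a rational function of~$x$. Before each test of, or division by, a
function that is not identically zero, insert a test that rejects if its value
is zero. The new tree has depth $O(d)$ and accepts an open set~$W$.

The set~$W$ meets each of the $m^s$ boxes, since the added tests affect only
finitely many hypersurfaces. No point of~$W$ has a coordinate in~$J$, for
otherwise a nearby valid input would be wrongly accepted. Hence $W$ has at least
$m^s$ connected components. By Ben-Or's theorem~\cite{benor}, a set accepted by a
tree of depth $O(d)$ in~$\R^s$ has at most $2^{O(d+s)}$ components. Moreover,
$d=\Omega(s)$, because an accepting computation must read every coordinate.
Therefore $d=\Omega(s\log m)=\Omega((k+p)\log k)$. This completes the proof of
Theorem~\ref{T:plane}.\qed

\section{Graph Isotopies with Fixed Vertices}\label{S:fixed}

Let $V_f$ be a set of vertices on which $f_1$ and~$f_2$ agree, and require these
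vertices to stay in place during the isotopy. In the surface model, we assume
that they are located at interior vertices of~$H$; this is the only exception to
general position.

\begin{theorem}\label{T:fixed}
  The running times of Theorems \ref{T:surf} and~\ref{T:plane} also hold for
  testing isotopy with the vertices of~$V_f$ fixed.
\end{theorem}
\begin{proof}
  We use a gadget suggested in~\cite[Section~6]{cdm}. Let $Q=f_1(V_f)$. Around
  each $v\in V_f$, choose a small oriented disk~$D_v$ in which both drawings
  consist of radii. An ambient isotopy relative to~$Q$ preserves the local
  orientation at each point of~$Q$. So, by (F1), we may reject if the half-edges
  at~$v$ have different cyclic orders in the two drawings.

  Otherwise, in each drawing, erase the interior of~$D_v$ and add the directed
  circle~$\partial D_v$, subdivided where the half-edges meet it. (If $v$ is
  isolated, simply erase it.) This gives two embeddings $f_1'$ and~$f_2'$ of one
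  graph in $S\setminus Q$. We claim that they are isotopic in $S\setminus Q$ if
  and only if $f_1$ and~$f_2$ are isotopic with $V_f$ fixed.

  In one direction, (F1) gives an ambient isotopy~$g$ relative to~$Q$ with
  $gf_1'=f_2'$. For each non-isolated~$v$, it maps $D_v$ to itself and fixes its
  center. By Alexander's trick, $g|_{D_v}$ is isotopic, relative to the
  boundary and the center, to the radial extension of its boundary values.
  After this modification, $gf_1=f_2$ up to reparameterization of the edges.

  In the other direction, (F1) gives an ambient isotopy~$g$ relative to~$Q$ with
  $gf_1=f_2$. Shrinking the disks used for~$f_1'$ does not change its isotopy
  class. So we may assume that $g$ maps each of them into the interior of the
  corresponding disk used for~$f_2'$. The two circles around~$v$ then have the
  same direction and bound an annulus, which $f_2(G)$ meets only in disjoint
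  arcs joining the two boundaries. Sliding the inner circle across this annulus
  along these arcs takes $gf_1'$ to~$f_2'$. This proves the claim.

  In the surface model, we remove a smaller open disk around each point of~$Q$
  and add its boundary to~$H$. In the plane, we add $Q$ to~$P$ and take
  for~$D_v$ a square of symbolically infinitesimal size. In both cases, the
  input grows by $O(k_1+k_2)$, respectively $O(k)$, and the new instance is
  built within the stated time.
\end{proof}

\section{Conclusion}

The worst-case complexity of graph isotopy is now determined in both models
of~\cite{cdm}: it is linear on every compact surface, and
$\Theta((k+p)\log k)$ in the punctured plane.

Our lower bound uses a graph with many components. For a connected graph given
with the cyclic order of the edges at each vertex, it remains open whether
$O(k+p\log k)$ time suffices. Also, Proposition~\ref{P:plane} depends on each
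drawing being crossing-free, so it does not settle the complexity of the
homotopy test for arbitrary closed polygons. Finally, the questions
of~\cite{cdm} on isotopies with few bends and on shortest embeddings in an
isotopy class are not addressed here.

\end{document}
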